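\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sT}{\mathscr{T}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

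\title{Multigraded Hilbert schemes with arbitrary fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finitely presented group is the fundamental group of a connected component of a multigraded Hilbert scheme on the single biprojective space $\PP^{52}\times\PP^{52}$.
On $\PP^{10}\times\PP^{10}\times\PP^2$, every finite connected simplicial complex is a homotopy retract of such a component.
Already on $\PP^2\times\PP^2$, the number of connected components is not bounded by any polynomial in the degree.
The same phenomena therefore occur for Haiman--Sturmfels Hilbert schemes with a standard multigrading in a fixed number of variables.
\end{abstract}

\maketitle

\section{Introduction}

Hartshorne \cite{Hartshorne} proved that the subschemes of $\PP^n$ with a given Hilbert polynomial form a connected family.
For a product $\PP$ of projective spaces, the subschemes with multigraded Hilbert polynomial $p$ are parametrized by a projective scheme $\Hilb_p(\PP)$, which Maclagan and Smith \cite{MS} constructed within the theory of Haiman and Sturmfels \cite{HS}.
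Disconnected Haiman--Sturmfels schemes go back to Santos \cite{Santos}, but the first disconnected schemes $\Hilb_p(\PP)$ were found only recently.
Cid-Ruiz \cite{CidRuiz} obtained them on $\PP^2\times\PP^1$, by showing that a certain locus of complete intersections is open and closed.
Hilbert schemes with two connected components are also known on Grassmannians \cite{Seong} and on the Cayley plane \cite{Jeon}; see \cite{Ramkumar} for Quot schemes.

These examples leave open how far Hartshorne's theorem fails: how many components can $\Hilb_p(\PP)$ have, and what can their topology be?
Murphy's law \cite{Vakil,Erman} concerns singularities and does not answer these global questions.
There is also a global constraint, since a torus acts on $\Hilb_p(\PP)$ with finitely many fixed points.
Every smooth connected component is therefore paved by affine spaces \cite{BB}, so it is simply connected and has neither odd cohomology nor torsion.
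We know of no earlier example of a connected component that is not simply connected.
Our main result is that the topology of the components is universal, even when $\PP$ is fixed.
We work over $\CC$, and homotopy always refers to the Euclidean topology.

\begin{headthm}\label{thm:A}
Let $K$ be a finite connected simplicial complex of dimension $d$, and let $\PP$ be either
\begin{enumerate}
\item[(i)] $\PP^n\times\PP^n$ with $n\ge 12d+28$, or
\item[(ii)] $\PP^{10}\times\PP^{10}\times\PP^2$.
\end{enumerate}
Then there are a polynomial $p$, a connected component $\sH$ of $\Hilb_p(\PP)$, and continuous maps $K\to\sH\to K$ that induce isomorphisms of fundamental groups and whose composition is homotopic to the identity.

In particular, every finitely presented group is the fundamental group of a connected component of $\Hilb_p(\PP^{52}\times\PP^{52})$ for some $p$.
\end{headthm}

Thus $H^*(K,\ZZ)$ is a retract of the ring $H^*(\sH,\ZZ)$, and odd cohomology and torsion of every order occur.
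A small instance is a component with fundamental group $\ZZ$ on $\PP^5\times\PP^5$ (Example~\ref{ex:circle}).
The first step of the proof also shows that the number of components is unbounded on almost every product, starting with $\PP^2\times\PP^2$.

\begin{headthm}\label{thm:B}
Let $\PP$ be a product of projective spaces that is not of the form $\PP^n$, $\PP^n\times\PP^1$ or $\PP^1\times\PP^1\times\PP^1$.
There are Hilbert polynomials $p_d$, $d\geq 1$, of codimension two subschemes of degree $O(d)$ such that $\Hilb_{p_d}(\PP)$ has at least
$$
\exp\Bigl(\bigl(\pi\sqrt{2/3}-o(1)\bigr)\sqrt d\Bigr)
$$
connected components that are isomorphic to products of projective spaces.
\end{headthm}

As in \cite{CidRuiz}, we look for explicit loci that are open and closed.
We start from a complete family of codimension two ideals and adjoin generators that are annihilated, modulo the previous ones, by linear primes of increasing height.
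A generator can be used to build a later one only if its coefficients have a common linear factor.
Suitable degrees make divisibility by linear forms from the first and from the second factor of $\PP$ mutually exclusive, and this allows us to encode Boolean formulas.
The dimension of $\PP$ depends only on the width of the formula, and we show that bounded width suffices.
Consequences for decidability and for Haiman--Sturmfels schemes are given in Corollaries~\ref{cor:undecidable} and~\ref{cor:HS}.

\section{Proofs of the results}

We use the following three topological results.
\begin{enumerate}
\item[(T1)] A surjective piecewise linear map of compact polyhedra with contractible fibers is a homotopy equivalence \cite{Smale}.
\item[(T2)] A finite complex covered by subcomplexes, all of whose nonempty intersections are contractible, is homotopy equivalent to the nerve of the cover \cite[Theorem 10.6]{Bjorner}.
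\item[(T3)] Let a unipotent group $U$ act algebraically on a connected reduced projective scheme $Y$. Then the fixed locus $Y^U$ is connected \cite{Horrocks} and $\pi_1(Y^U)\to\pi_1(Y)$ is surjective \cite{Gross}; see also \cite{Fujiki}.
\end{enumerate}

\subsection{Staircase ideals}\label{sub:stair}

Write $\PP=X_1\times X_2$, where each $X_i$ is a product of projective spaces.
Let $\sL_i$ be the pullback to $X_i$ of $\OO(1,\dots,1)$ from a subproduct of dimension at least two.
Then $H^1(X_i,\sL_i^t)=0$ for all $t\in\ZZ$.
Set
$$
A=\bigoplus_t H^0(X_1,\sL_1^t),\qquad B=\bigoplus_t H^0(X_2,\sL_2^t),\qquad R=A\otimes_\CC B.
$$
Fix integers $0=\alpha_0<\alpha_1<\dots<\alpha_N$ and $\beta_1>\dots>\beta_N>\beta_{N+1}=0$.
A \emph{staircase ideal} with corners $(\alpha_a,\beta_a)$, $1\le a\le N$, is an ideal
$$
J=(m_0,\dots,m_N)\subset R,\qquad m_i=f_1\cdots f_i\,g_{i+1}\cdots g_N,
$$
where $f_a\in A_{\alpha_a-\alpha_{a-1}}$ and $g_a\in B_{\beta_a-\beta_{a+1}}$ are nonzero.
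Ideals of this shape are familiar from arithmetically Cohen--Macaulay sets of points in $\PP^1\times\PP^1$ \cite{GVT}.
Let $\Pi$ be the product of projective spaces that parametrizes the $f_a$ and $g_a$ up to scalars.

\begin{proposition}\label{prop:stair}
The following statements hold.
\begin{enumerate}
\item[(i)] The relations $f_am_{a-1}=g_am_a$ give a free resolution
$$
0\longrightarrow\bigoplus_{a=1}^N R(-\alpha_a,-\beta_a)\longrightarrow\bigoplus_{i=0}^N R(-\alpha_i,-\beta_{i+1})\longrightarrow J\longrightarrow0.
$$
\item[(ii)] We have $H^0(\PP,\widetilde J(\nu))=J_\nu$ and $H^1(\PP,\widetilde J(\nu))=0$ for all $\nu\in\ZZ^2$.
\item[(iii)] The map $J\mapsto V(J)$ is an isomorphism from $\Pi$ onto a connected component of some $\Hilb_p(\PP)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The elements $m_0,\dots,m_{a-1}$ are multiples of $g_a\cdots g_N$, and $f_1\cdots f_a$ is a nonzerodivisor modulo $g_a$.
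Hence $(m_0,\dots,m_{a-1}):m_a=(g_a)$, and iterated mapping cones give the resolution.

(ii) Filter $R/J$ by the ideals $J_i=J+(g_{i+1}\cdots g_N)$, $0\le i\le N$.
Since $J_{i-1}\subset(f_1\cdots f_i,\,g_i\cdots g_N)$, the quotient $J_i/J_{i-1}$ is a shift of $A/(f_1\cdots f_i)\otimes B/(g_i)$.
This module equals the module of twisted global sections of its sheaf, by the vanishing of $H^1$ on $X_1$ and $X_2$ and the K\"unneth formula.
The same then holds for $R/J$.
It also holds for $R$, and $H^1(\PP,\OO(\nu))=0$, so (ii) follows.

(iii) The Hilbert function of $J$ is constant by (i), so we obtain a morphism $\Pi\to\Hilb_p(\PP)$.
It is injective, because $V(J)$ determines $J$, the piece $J_{\deg m_i}$ is spanned by $m_i$, and $f_a/g_a=m_a/m_{a-1}$.

We claim that its differential is surjective.
By (ii), a tangent vector at $V(J)$ is a map $\varphi\in\Hom_R(J,R/J)_0$.
Lift $\varphi(m_i)$ to $m_i'\in R$.
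The only generators of degree at most $(\alpha_a,\beta_a)$ are $m_{a-1}$ and $m_a$, so
$$
f_am'_{a-1}-g_am'_a=g'_am_a-f'_am_{a-1}
$$
for some $f'_a,g'_a$ of the same degrees as $f_a,g_a$.
Subtracting the image of the tangent vector $(f'_a,g'_a)_a$ of $\Pi$, we may assume that $f_am'_{a-1}=g_am'_a$ for all $a$.
Then $m'_i/m_i$ is independent of $i$.
It is a ratio of elements of $B$ for $i=0$ and of elements of $A$ for $i=N$, so it is a constant.
Thus $\varphi=0$, which proves the claim.

Since $\Pi$ is smooth, the morphism is smooth \cite[17.11.1]{EGA}.
Being also injective and proper, it is an isomorphism onto a connected component.
\end{proof}

\subsection{Towers of ideals}\label{sub:towers}

Now let $\PP=\PP^n\times\PP^n$ or $\PP=\PP^n\times\PP^n\times\PP^2$, with $n\ge3$.
Let $S$ be its multigraded coordinate ring, with variables $x_1,\dots,x_{n+1}$, $y_1,\dots,y_{n+1}$ and, in the second case, $\xi_1,\xi_2,\xi_3$.
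Degrees are ordered componentwise, and we regard $\ZZ^2=\ZZ e_1\oplus\ZZ e_2$ as a subgroup of $\ZZ^3$.
For a vector $\tau$, let $|\tau|$ be the sum of its coordinates and $\tau^+$ its positive part.

Staircase ideals are formed in $\CC[x]\otimes\CC[y]$ and extended to $S$.
By the K\"unneth formula, Proposition~\ref{prop:stair}(ii) holds in every degree of $S$.
A \emph{linear prime of type $(i,j)$} is an ideal $P$ generated by $i$ independent linear forms in $x$ and $j$ independent linear forms in $y$.
If $i,j\le n-2$, then
\begin{equation}\label{eq:linear}
H^0\bigl(\OO_{V(P)}(\nu)\bigr)=(S/P)_\nu\quad\text{and}\quad H^1\bigl(\OO_{V(P)}(\nu)\bigr)=0\qquad\text{for all }\nu.
\end{equation}

\begin{definition}
A \emph{diagram} $\Gamma$ for $\PP$ is a finite set of vertices, divided into \emph{sites} and \emph{nodes}.
Each vertex $v$ has a \emph{position} $c_v$ in the grading group of $S$ and a \emph{type} $\tau_v\in\ZZ^2$.
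The sites $a=1,\dots,N$ have type $0$ and positions $(\alpha_a,\beta_a)$ as in \S\ref{sub:stair}.
The nodes have types $(1,1)\le\tau_v\le(n-2,n-2)$.
We draw an arrow $u\to v$ when $c_u\le c_v$ and either $u$ is a site and $\tau_v=(1,1)$, or $u$ is a node and $\tau_v-\tau_u\in\{e_1,e_2\}$.
We require the following.
\begin{enumerate}
\item[(D1)] Every node is the head of an arrow. A node $v$ of type $(1,1)$ is the head of exactly one arrow $a\to v$, and $c_a\ne c_v$.
\item[(D2)] If $u\ne v$ are nodes with $c_u\le c_v$ and $|(\tau_v-\tau_u)^+|\le1$, then $u\to v$.
\item[(D3)] Distinct arrows with the same tail have heads of distinct types. There is at most one path of length two from any vertex to any other.
\end{enumerate}
The \emph{level} of a node $v$ is $|\tau_v|$, and sites have level $1$.
A path $t\to u\to v$ with $\tau_v-\tau_u=e_i$ is \emph{blocked} if the $i$-th coordinate of $c_u-c_t$ is zero.
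The \emph{state complex} of $\Gamma$ is
$$
C_\Gamma=\Bigl\{(\lambda_{uv})_{u\to v}\ \Big|\ \lambda_{uv}\ge0,\ \ \sum_{u}\lambda_{uv}=1\text{ for each node }v,\ \ \lambda_{tu}\lambda_{uv}=0\text{ for each blocked path}\Bigr\}.
$$
\end{definition}

The state complex is a subcomplex of a product of simplices.
We identify its closed cells with the sets $\sigma$ of arrows that contain an arrow into each node and contain no blocked path.

\begin{definition}
Let $L$ be the largest level in $\Gamma$ and put $b_v=nc_v-\tau_v$.
A \emph{tower} is a chain of homogeneous ideals $I_1\subset\dots\subset I_L$ in $S$ such that $I_1$ is a staircase ideal with corners $nc_a$ and, for $k\ge2$,
$$
I_k/I_{k-1}\;\cong\bigoplus_{v\text{ of level }k}E_v,\qquad E_v=(S/P_v)(-b_v),
$$
for some linear primes $P_v$ of type $\tau_v$.
A shorter chain $I_1\subset\dots\subset I_k$ with these properties is a \emph{partial tower}.
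\end{definition}

\begin{lemma}\label{lem:vanishing}
For arbitrary choices of $I_1$ and of the primes $P_v$, and for $i\le1$, we have:
\begin{enumerate}
\item[(i)] $\Ext^i_S(E_v,E_u)_0=0$ for distinct nodes $u,v$, unless $u\to v$;
\item[(ii)] $\Ext^i_S(I_1,E_v)_0=0$ for every node $v$.
\end{enumerate}
The same holds for the $\Ext$ groups of the associated sheaves on $\PP$.
\end{lemma}

\begin{proof}
Suppose that the group in (i) is nonzero.
By the Koszul resolution of $E_v$, it is a subquotient of a sum of pieces $(S/P_u)_\nu$ with $\nu\le n(c_v-c_u)+\tau_u$.
The coordinates of $\tau_u$ are less than $n$, so $c_u\le c_v$.
Moreover, $1\ge\operatorname{grade}(P_v,S/P_u)\ge|(\tau_v-\tau_u)^+|$.
Hence $u\to v$ by (D2).

If the group in (ii) is nonzero, the resolution of $I_1$ gives in the same way $c_v\le c_a$ for some site $a$.
By (D1), $c_v$ is strictly larger than the position of some site.
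This is impossible, as the sites have incomparable positions.

Finally, apply $\mathcal{H}om(-,\widetilde E)$ to the sheafified resolutions, where $E$ is the second argument.
By \eqref{eq:linear}, the hypercohomology spectral sequence identifies the sheaf $\Ext^i$ groups with the graded ones for $i\le1$.
\end{proof}

In particular, the summands $E_v$ of $I_k/I_{k-1}$ are unique.
Each has a generator $F_v\in(S/I_{k-1})_{b_v}$, which is unique up to a scalar.
We next describe all possible $F_v$.

For a site $a$, put $P_a=0$ and $E_a=S(-nc_a)$.
Let $I_1\subset\dots\subset I_{k-1}$ be a partial tower.
For each vertex $u$ of level $k-1$ there is a class $\varepsilon_u\in\Ext^r_S(S/I_{k-1},E_u)$, where $r=k-\hgt P_u$.
For $k=2$ it comes from the free resolution of $S/I_1$, and for $k\ge3$ from the sequence
\begin{equation}\label{eq:step}
0\longrightarrow\bigoplus_uE_u\longrightarrow S/I_{k-2}\longrightarrow S/I_{k-1}\longrightarrow0.
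\end{equation}
Let $P$ be a linear prime of height $k$ and type $\tau\ge(1,1)$.
Pulling back these classes defines a map
$$
\delta=(\delta_u):\ (0:_{S/I_{k-1}}P)=\Hom_S(S/P,S/I_{k-1})\longrightarrow\bigoplus_u\Ext_S^r(S/P,E_u).
$$
The summand indexed by $u$ vanishes unless $P_u\subset P$.
In that case it is free over $S/P$ on a Koszul class $\kappa_{u,P}$ of degree $nc_u-\tau$.
So if $\tau=\tau_v$ and $F\in(0:P)$ has degree $b_v$, then $F$ has \emph{coefficients} $h_{uv}$, defined by
$$
\delta_u(F)=h_{uv}\,\kappa_{u,P},\qquad h_{uv}\in(S/P)_{n(c_v-c_u)}.
$$
We put $h_{uv}=0$ if $P_u\not\subset P$. Note that $h_{uv}=0$ unless $u\to v$.

A site $a$ is \emph{available at $P$} if $f_a,g_a\in P$.
A node $u$ is \emph{available at $P$} if $P_u\subset P$ and all coefficients $h_{tu}$ of $F_u$ vanish modulo $P$.

\begin{lemma}\label{lem:structure}
In this situation the following statements hold.
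\begin{enumerate}
\item[(i)] The map $\delta$ is injective.
\item[(ii)] If $u$ has level $k-1$ and is available at $P$, then $\kappa_{u,P}=\delta(G_{u,P})$ for some $G_{u,P}\in(0:P)$.
\item[(iii)] If $P$ has type $\tau_v$, then $(0:P)_{b_v}$ consists of the sums $\sum h_{uv}G_{u,P}$, over the arrows $u\to v$ with $u$ available at $P$, with arbitrary $h_{uv}\in(S/P)_{n(c_v-c_u)}$.
\item[(iv)] The extensions of the partial tower to level $k$ correspond bijectively to the choices, for each node $v$ of level $k$, of a linear prime $P_v$ of type $\tau_v$ and a line $\CC F_v\subset(0:P_v)_{b_v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $k$.

(i) For $k=2$, use $\Hom(S/P,S)=\Ext^1(S/P,S)=0$.
For $k\ge3$, the sequences \eqref{eq:step} show that $S/I_{k-2}$ has projective dimension at most $k-1$.
Its associated primes thus have height at most $k-1$, and $\Hom(S/P,S/I_{k-2})=0$.

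(ii) If $u=a$ is a site, write $P=(\ell,\ell')$ with $\ell\mid f_a$ and $\ell'\mid g_a$, and set
$$
G_{a,P}=\frac{f_1\cdots f_a\,g_a\cdots g_N}{\ell\,\ell'}.
$$
Then $\ell G_{a,P}=(g_a/\ell')m_a$ and $\ell'G_{a,P}=(f_a/\ell)m_{a-1}$.
So the Koszul relation of $\ell,\ell'$ maps to the $a$-th relation of $I_1$, as required.

If $u$ is a node, write $P=P_u+(\ell)$ with $\ell$ linear. Then $\kappa_{u,P}$ is the class of
\begin{equation}\label{eq:koszul}
0\longrightarrow S/P_u\xrightarrow{\ \ell\ }S/P_u\longrightarrow S/P\longrightarrow0.
\end{equation}
By induction $F_u=\sum_th_{tu}G_{t,P_u}$, and $\ell$ divides each $h_{tu}$ in $S/P_u$.
The element $\sum_t(h_{tu}/\ell)\,G_{t,P_u}$ of $S/I_{k-2}$ is killed by $P_u$, and its product with $\ell$ is $F_u$.
It therefore defines a map from \eqref{eq:koszul} to \eqref{eq:step}, and we let $G_{u,P}$ be its image in $S/I_{k-1}$.

(iii) By (i) and (ii), it suffices to show that if $F\in(0:P)_{b_v}$ has $h_{uv}\ne0$, then $u$ is available at $P$.
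If $k=2$, then $h_{uv}$ is the only nonzero coefficient by (D1).
The image of $\delta(F)$ in $\bigoplus_i\Ext^2(S/P,S(-\deg m_i))$ is zero, so $h_{uv}f_u=h_{uv}g_u=0$ in the domain $S/P$.

Let $k\ge3$.
The image of $\delta(F)$ in $\Ext^1(S/P,S/I_{k-2})$ is zero.
Composing with $\varepsilon_t$, for $t$ of level $k-2$, gives
$$
\sum_{u\,:\,t\to u\to v}h_{uv}\,h_{tu}\;\kappa_{t,P_u}\circ\kappa_{u,P}=0.
$$
By (D3) this sum has at most one term.
Composition with $\kappa_{u,P}$ is the connecting map of \eqref{eq:koszul} for $\Ext(-,E_t)$, so its kernel consists of the multiples of $\ell\,\kappa_{t,P_u}$.
Hence $h_{uv}h_{tu}=0$ in $S/P$ for all $t$, as required.

(iv) We must show that any such choices generate a submodule isomorphic to $\bigoplus E_v$.
Nodes with the same prime $P$ have the same type.
By (D3), their nonzero vectors $\delta(F_v)$ involve disjoint sets of basis elements $\kappa_{u,P}$.
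These $F_v$ therefore form a basis of a free $S/P$-module.
The modules belonging to distinct primes of height $k$ have direct sum, as one sees by localizing at each of these primes.
\end{proof}

All towers have the same Hilbert functions.
Let $p$ be the Hilbert polynomial of $S/I_L$.

\begin{proposition}\label{prop:clopen}
The towers are the closed points of a reduced projective scheme $\sT$.
The map $I_\bullet\mapsto V(I_L)$ is an injective morphism from $\sT$ onto a union of connected components of $\Hilb_p(\PP)$.
\end{proposition}

\begin{proof}
Put $\sT_1=\Pi$, and suppose that a reduced projective scheme $\sT_{k-1}$ parametrizing partial towers has been constructed.
Since the Hilbert functions are constant, the spaces $(S/I_{k-1})_\nu$ form vector bundles on it.
By Lemma~\ref{lem:structure}(iv), we may take for $\sT_k$ the reduced closed locus $\{P_vF_v=0\text{ for all }v\}$ in the bundle over $\sT_{k-1}$ of all choices $(P_v,\CC F_v)_v$.
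This gives $\sT=\sT_L$ and a morphism $\sT\to\Hilb_p(\PP)$ with closed image.

By Proposition~\ref{prop:stair}(ii) and \eqref{eq:linear}, $I_L$ is the module of twisted global sections of its sheaf, so $V(I_L)$ determines $I_L$.
If two towers have $I_k=I'_k$, then the map $I'_{k-1}\to I_k/I_{k-1}$ is zero by Lemma~\ref{lem:vanishing}, and so $I'_{k-1}=I_{k-1}$.
This proves injectivity.

To prove that the image is open, refine a given tower to a chain $I_1=J_0\subset J_1\subset\dots\subset J_s=I_L$ with $J_j/J_{j-1}=E_{v_j}$.
The levels of the $v_j$ are nondecreasing, so Lemma~\ref{lem:vanishing} gives
$$
\Ext^1_\PP(\widetilde J_{j-1},\widetilde E_{v_j})=0.
$$
This group contains the obstructions to extending the quotient $\widetilde J_j\to\widetilde E_{v_j}$ along a flat deformation of $\widetilde J_j$ \cite[\S2.2]{HL}.
Hence the relative Quot scheme of any such deformation is smooth over the base at this quotient.
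Apply this to the universal ideal sheaf over $\Hilb_p(\PP)$, then to the universal kernel, and so on.
We obtain a smooth morphism $W\to\Hilb_p(\PP)$ over which the universal ideal sheaf has a filtration with flat quotients, and a point $o\in W$ at which this filtration is $\widetilde J_\bullet$.

Near $o$, the smallest term of the filtration is a staircase ideal sheaf, by Proposition~\ref{prop:stair}(iii).
Let $\mathscr E$ be the quotient that deforms $\widetilde E_v$.
Since $\OO_{V(P_v)}$ has no higher cohomology, its section $1$ extends and generates $\mathscr E(b_v)$ over a neighborhood of $o$.
So $\mathscr E(b_v)$ is there the structure sheaf of a flat deformation of $V(P_v)$.
The sheaves $\widetilde P_v(e_1)$ and $\widetilde P_v(e_2)$ have no higher cohomology, so the linear equations of $V(P_v)$ extend as well.
Comparing Hilbert polynomials, we see that the nearby fibers are defined by linear primes of type $\tau_v$.

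Now take twisted global sections of the filtration at a closed point near $o$.
By Proposition~\ref{prop:stair}(ii) and \eqref{eq:linear}, we get a chain of ideals that starts at a staircase ideal and has quotients of the form $E_{v_j}$.
Extensions between nodes of equal level split by Lemma~\ref{lem:vanishing}, so this chain refines a tower.
Since smooth morphisms are open, the image of $\sT$ is open.
\end{proof}

We identify $\sT$ with its image, to which it is homeomorphic.

\begin{proposition}\label{prop:topology}
There are continuous maps $\iota:C_\Gamma\to\sT$ and $\rho:\sT\to C_\Gamma$ such that $\rho\iota$ is homotopic to the identity.
The map $\iota$ induces a bijection on connected components and an isomorphism on the fundamental group of each component.
\end{proposition}

\begin{proof}
\emph{The map $\rho$.}
The \emph{support} of a tower is the set of arrows $u\to v$ with $h_{uv}\ne0$.
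It contains an arrow into each node.
If it contains $t\to u\to v$, then by Lemma~\ref{lem:structure}(iii) the nonzero form $h_{tu}$, of degree $n(c_u-c_t)$, has a linear factor of degree $\tau_v-\tau_u$.
So this path is not blocked, and the support is a cell of $C_\Gamma$.

For a cell $\sigma$, let $\sT_\sigma$ be the set of towers with support contained in $\sigma$.
We claim that it is Zariski closed.
Arrows from sites belong to every cell, so consider an arrow $u\to v$ with $v$ of level $k\ge3$.
Let $I'$ be generated by $I_{k-2}$ and the $F_{u'}$ with $u'\ne u$ of level $k-1$.
Then $\delta_u$ is the connecting map of $0\to E_u\to S/I'\to S/I_{k-1}\to0$, and $\Hom(S/P_v,E_u)=0$.
Thus $h_{uv}=0$ if and only if some line in $(S/I')_{b_v}$ is killed by $P_v$ and maps into $\CC F_v$.
These lines form a closed subset of a projective bundle over $\sT$, and the claim follows.

Triangulate $\sT$ so that all $\sT_\sigma$ are subcomplexes.
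Since $\sT_\sigma\cap\sT_{\sigma'}=\sT_{\sigma\cap\sigma'}$ and the cells are convex, induction over skeleta gives a map $\rho$ with $\rho(\sT_\sigma)\subset\sigma$ for all $\sigma$.

\emph{The map $\iota$.}
Let $\Lambda$ be the set of complex vectors $(\lambda_{uv})_{u\to v}$ such that some $\lambda_{uv}$ is nonzero for each node $v$, and $\lambda_{tu}\lambda_{uv}=0$ for each blocked path.
We associate a tower to each $\lambda\in\Lambda$.
Let the $f_a$ be powers of $x_1$ and the $g_a$ powers of $y_1$, and put $F_a=f_1\cdots f_ag_a\cdots g_N$.
For a node $v$ of type $(i,j)$, put
\begin{equation}\label{eq:explicit}
P_v=(x_1,\dots,x_i,y_1,\dots,y_j),\qquad F_v=\sum_{u\to v}\lambda_{uv}\,\mu_{uv}\,\frac{F_u}{\ell_{uv}}.
\end{equation}
Here $\ell_{uv}$ is the product of the variables in $P_v$ but not in $P_u$, and $\mu_{uv}$ is the monomial of degree $n(c_v-c_u)$ in $x_{i+1},y_{j+1}$ and, if present, $\xi_1$.
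A node $u$ with $u\to v$ is available at $P_v$ exactly when $\ell_{uv}\mid\mu_{tu}$ whenever $\lambda_{tu}\neq0$, that is, when $\lambda_{tu}=0$ for all blocked paths $t\to u\to v$.
In that case $F_u/\ell_{uv}$ is a polynomial representing $G_{u,P_v}$.
By Lemma~\ref{lem:structure}, formula \eqref{eq:explicit} defines a continuous map $\Lambda\to\sT$, with $h_{uv}=\lambda_{uv}\mu_{uv}$.
Let $\iota$ be its restriction to $C_\Gamma$.
Then $\rho\iota$ maps each cell into itself, and so it is homotopic to the identity.

\emph{Fundamental groups.}
Let $U$ be the unipotent group of substitutions that add to each variable a combination of the variables of the same degree and smaller index.
It acts on the reduced open and closed subscheme of $\Hilb_p(\PP)$ underlying $\sT$.
We claim that $\sT^U$ is the image of $\Lambda$.
A staircase ideal is fixed exactly when $m_N$ and $m_0$ are, up to scalars, powers of $x_1$ and $y_1$.
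The only fixed linear primes are those in \eqref{eq:explicit}.
Suppose that a partial tower is fixed and is given by \eqref{eq:explicit}.
The formulas in the proof of Lemma~\ref{lem:structure}(ii) show inductively that the $G_{u,P_v}$ are $U$-invariant, and they are independent over $S/P_v$.
So $\CC F_v$ is fixed exactly when each $h_{uv}\in S/P_v$ is invariant, that is, a scalar multiple of $\mu_{uv}$.
This proves the claim.

By uniqueness of coefficients, two points of $\Lambda$ give the same tower exactly when they differ by a rescaling $\lambda_{uv}\mapsto s_v\lambda_{uv}s_u^{-1}$, where $s_v\in\CC^*$ and $s_a=1$ for sites.
Hence $\sT^U_\sigma=\sT^U\cap\sT_\sigma$ is homeomorphic to an iterated projective bundle over a point.
It is connected and simply connected, and it contains $\iota(\sigma)$.

A path in $\sT^U$ with endpoints in $\iota(C_\Gamma)$ is homotopic to a concatenation of paths, each lying in one $\sT^U_\sigma$.
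Each break point can be joined to $\iota(\sigma\cap\sigma')$ inside $\sT^U_\sigma\cap\sT^U_{\sigma'}=\sT^U_{\sigma\cap\sigma'}$.
Each resulting piece is then homotopic to the image of a segment in $\sigma$.
So $C_\Gamma\to\sT^U$ is bijective on $\pi_0$ and surjective on $\pi_1$.
By (T3), the same holds for $\iota:C_\Gamma\to\sT$.
Injectivity on $\pi_1$ follows from $\rho\iota\simeq\mathrm{id}$.
\end{proof}

From now on we describe the first two coordinates of a position by an interval $[l,r]$ with integer endpoints.
It stands for $(r,-l)$, translated by one large vector common to the whole diagram.
The order on these coordinates is then inclusion of intervals, and the sites are distinct one-point intervals.

\begin{example}\label{ex:circle}
Take sites $\{3j\}$ and nodes $[3j-1,3j+1]$ of type $(1,1)$ for $1\le j\le6$.
Add nodes $u_i=[6i-4,6i+1]$ of type $(2,1)$ for $1\le i\le3$, a node $v=[1,19]$ of type $(3,1)$, and a node $v'=[2,20]$ of type $(2,2)$.
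This is a diagram for $\PP^5\times\PP^5$.
Each $u_i$ has two incoming arrows.
The right one followed by $u_i\to v$ is blocked, and so is the left one followed by $u_i\to v'$.
Thus $C_\Gamma$ maps with contractible fibers onto the space of pairs of points of a triangle with disjoint supports, which is the boundary of a hexagon.
By Propositions~\ref{prop:clopen} and~\ref{prop:topology}, some $\Hilb_p(\PP^5\times\PP^5)$ has a connected component with fundamental group $\ZZ$.
\end{example}

\subsection{From formulas to diagrams}

A \emph{formula} $\Phi$ consists of a finite totally ordered set of variables and a finite list of \emph{clauses}.
A clause is a nonempty disjunction of \emph{literals} ``$z=0$'' or ``$z=1$''.
Let $\operatorname{Sol}(\Phi)$ be the cubical complex of all assignments with values in $[0,1]$ that satisfy every clause.
The \emph{span} of a clause is the smallest interval of variables that contains its variables.

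We say that $\Phi$ has \emph{width at most $w$} if its clauses can be colored with $w$ colors so that clauses of equal color have disjoint spans.
We say that $\Phi$ has \emph{$w$ pages} if they can be colored with $w$ colors so that, of any two clauses of equal color, one has a span containing no variable of the other.

\begin{proposition}\label{prop:encode}
Let $w\ge1$ and $n\ge2w+4$.
If $\Phi$ has width at most $w$, there is a diagram $\Gamma$ for $\PP^n\times\PP^n$ with $C_\Gamma\simeq\operatorname{Sol}(\Phi)$.
If $\Phi$ has $w$ pages, there is such a diagram for $\PP^n\times\PP^n\times\PP^2$.
\end{proposition}

\begin{proof}
Replace each variable $z$ by consecutive variables $z^+,z^-$, and the literals $z=1$ and $z=0$ by $z^+=1$ and $z^-=1$.
Add the clause ``$z^+=0$ or $z^-=0$'' with a new color $w+1$.
The substitution $z=(1+z^+-z^-)/2$ identifies the two solution spaces.
So we may assume that clauses of colors $1,\dots,w$ contain only literals $z=1$, that clauses of color $w+1$ contain only literals $z=0$, and that every variable occurs in color $w+1$.
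Each variable occurs at most once in each color.

\emph{Construction.}
The \emph{comb} of a variable $z$ has one node of each of the following types:
\begin{itemize}
\item the \emph{spine}: $(j,1)$ for $1\le j\le2w+1$;
\item a \emph{tooth} for each color $i\le w$ in which $z$ occurs: $(2i,j)$ for $2\le j\le2w+2-2i$.
\end{itemize}
The \emph{parent} of a spine node $(j,1)$, $j\ge2$, is $(j-1,1)$, and that of a tooth node $(2i,j)$ is $(2i,j-1)$.
The nodes of level $2w+2$ are the \emph{tips}.
The tip of the $i$-th tooth has color $i$, and that of the spine has color $w+1$.
Each tip \emph{belongs} to the clause of its color in which $z$ occurs.

A \emph{feeder} of type $\tau$ is a site followed by nodes whose types form a monotone lattice path from $(1,1)$ to $\tau$, with intervals that grow strictly at both ends at each step.
Its last node is its \emph{top}.

To place a comb, start with a feeder of type $(1,1)$, whose top serves as the spine node $(1,1)$.
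Treat the other comb nodes $v$ in order of nondecreasing level.
For each of them add a new feeder, of the same type as the parent of $v$.
Put this feeder strictly to the right of everything placed so far if $v$ is on the spine, and strictly to the left if $v$ is on a tooth.
The interval of $v$ is the convex hull of the intervals of its parent and its feeder.

Translate the combs, with their feeders, into disjoint windows arranged in the order of the variables.
For each clause of color $i$, add a node of type $(2i,\,2w+3-2i)$, whose interval is the convex hull of the windows of its variables.
All coordinates of types are at most $2w+2\le n-2$.
When there are three factors, define the \emph{depth} of a clause as the number of other clauses of its color whose span contains its span.
A clause node and the tips belonging to it get this depth as third coordinate, and all other vertices get $0$.

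\emph{The axioms.}
We claim that (D2) holds and that the arrows are exactly the following: those between consecutive vertices of a feeder; those into a comb node from its parent and from the top of its feeder; and those from a tip to its clause.
These are clearly arrows.
The interval of a feeder node contains only the earlier vertices of its feeder, which settles the claim for such heads and gives (D1).
Now let $u\ne v$ be nodes with $c_u\le c_v$ and $|(\tau_v-\tau_u)^+|\le1$.

Suppose that $v$ is a comb node of level $k\ge3$.
Then $u$ lies in the same window and was placed before $v$, so it has level $k-1$ or $k$.
Call the comb nodes $(2i,2)$ and $(2i+1,1)$ \emph{siblings}.
Their feeders lie on opposite sides of their parent, so the interval of $v$ contains neither its sibling nor the feeder of its sibling.
If $u$ has level $k$, it is a comb node with $\tau_v-\tau_u=\pm(1,-1)$.
This occurs only for siblings, and so is excluded.
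If $u$ has level $k-1$, it is a comb node or the top of a feeder.
So $\tau_u$ is a type in the comb and $\tau_v-\tau_u\in\{e_1,e_2\}$, and the only such type is that of the parent of $v$.
Hence $u$ is the parent of $v$ or the top of its feeder.

Suppose that $v$ is the node of a clause $Q$.
Then $u$ has level at least $2w+2$, so it is the node of a clause $Q'$ or a tip belonging to a clause $Q'$.
Comparing types shows that $Q$ and $Q'$ have the same color, and $c_u\le c_v$ shows that the span of $Q$ contains a variable of $Q'$.
With two factors this forces $Q'=Q$.
With three factors, $Q'\ne Q$ would put the span of $Q'$ strictly inside that of $Q$.
Then $Q'$ would have greater depth, contrary to $c_u\le c_v$.
So $u$ is a tip belonging to $Q$, and the claim is proved.

The only vertices with two outgoing arrows are the parents of siblings.
Siblings have distinct types and no common successor, so (D3) holds.

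\emph{The homotopy type.}
No blocked path has a feeder node in the middle.
Let $u$ be a comb node of level at least three.
It has a left and a right incoming arrow.
If it is followed by a step in direction $e_1$, exactly the right arrow gives a blocked path; in direction $e_2$, exactly the left one does.
Let $\theta_u\in[0,1]$ be the weight of the arrow from the parent of $u$.
The equations of $C_\Gamma$ then say that
$$
\lambda_{uv}>0\ \Longrightarrow\
\begin{cases}
\theta_u=0&\text{if $u$ is on the spine and $v$ is on a tooth},\\
\theta_u=1&\text{otherwise}.
\end{cases}
$$

The arrows into a clause node put weights with sum $1$ on the literals of that clause.
Call a literal \emph{used} if its weight is positive.
Let $D$ be the space of such weightings for which no variable has both a used literal $z=0$ and a used literal $z=1$.
If $z=0$ is used at a point of $C_\Gamma$, then $\theta=1$ along the spine of $z$.
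Hence $\theta=0$ along its teeth, and no literal $z=1$ is used.
So $C_\Gamma$ projects to $D$.

Each fiber of this projection is a product over the variables.
The factor of $z$ is a single point if $z=0$ is used.
Otherwise it contains the point with $\theta=1$ on the teeth of the used literals and $\theta=0$ elsewhere.
The former coordinates are forced, and the factor contracts to this point by lowering the latter to $0$, one at a time, in order of decreasing level.
Thus $C_\Gamma\simeq D$ by (T1).

Finally, consider the pairs in $D\times\operatorname{Sol}(\Phi)$ for which every used literal is true.
They form a polyhedron that projects onto both factors with convex fibers.
So $D\simeq\operatorname{Sol}(\Phi)$, again by (T1).
\end{proof}

\subsection{Formulas of bounded width}

The topological universality of solution spaces of formulas, with no bound on the width, was studied by Schnider and Weber \cite{SW}.
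We need a version with a bound.
Part (i) below adapts a familiar device from book embeddings of graphs.
Part (ii) is a topological counterpart of Wrochna's hardness results for reconfiguration in bounded bandwidth \cite{Wrochna}.

\begin{proposition}\label{prop:formula}
Let $K$ be a finite simplicial complex of dimension $d$.
\begin{enumerate}
\item[(i)] There is a formula $\Phi$ with three pages such that $\operatorname{Sol}(\Phi)\simeq K$.
\item[(ii)] There is a formula $\Phi$ of width at most $6d+12$ such that an open and closed subset of $\operatorname{Sol}(\Phi)$ is homotopy equivalent to $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{wire} of length $M$ consists of variables $z_1,\dots,z_M$ and the clauses ``$z_r=1$ or $z_{r+1}=0$''.
The sum $Z=\sum z_r$ identifies its solution space with $[0,M]$.
The literals $z_r=1$ and $z_r=0$ become $Z\ge r$ and $Z\le r-1$.

(i) Let $N_1,\dots,N_J$ be the nonfaces of $K$, and take a wire $Z_i$ of length $J+1$ for each vertex $i$.
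Add the clauses ``$Z_i\le j-1$ for some $i\in N_j$'' for $1\le j\le J$, and the clause ``$Z_i\ge J+1$ for some $i$''.
The $j$-th variables of all the wires form the $j$-th row.
List the rows consecutively, ordering them alternately by increasing and by decreasing $i$.
The wire clauses between rows $j$ and $j+1$ are then nested, and we color them by the parity of $j$.
The other clauses lie in distinct rows and get the third color.

The solution space is covered by the sets $\{Z_i=J+1\}$.
Their intersection over a nonempty set $\sigma$ of vertices is empty if $\sigma$ is a nonface.
Otherwise it is star-shaped about the point at which all other $Z_i$ vanish.
So $\operatorname{Sol}(\Phi)\simeq K$ by (T2).

(ii) \emph{A cubical model.}
Put $q=2d+2$.
Let $V_i$ be the set of $i$-dimensional faces of $K$, and let $T_i$ be the cone over the finite set $V_i$.
A point of the barycentric subdivision of $K$ is a combination $\sum s_iv_i$ with $v_i\in V_i$.
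Rescaling so that $\max s_i=1$ identifies $K$ with a subcomplex of the cube complex $\prod_{i=0}^d T_i$.
Each $T_i$ is obtained from a subgraph of the unit grid in $\RR^2$, namely a horizontal segment with $|V_i|$ vertical edges attached, by collapsing the segment.
By (T1), the preimage of $K$ in the product of these subgraphs is homotopy equivalent to $K$.

Dilate this preimage by $2$, and call the result $K'$.
We may assume that $K'\subset[0,M-1]^q$ with $M\ge2$.
Below, a \emph{cell} is a closed cell of the unit grid in $[0,M]^q$, and distances are taken in the maximum norm.
Let $B_1,\dots,B_J$ be all the cells disjoint from $K'$; note that $J\ge1$.

\emph{The formula.}
We use one moving point $t_j$ to avoid each $B_j$, and $3q$ further wires to keep these points together.
Take wires $t_{j,i}$ of length $M$ for $j\le J$ and $i\le q$, and put $t_j=(t_{j,1},\dots,t_{j,q})$.
Number the triples $(j,i,r)$ with $0\le r\le M$ lexicographically as $\nu(j,i,r)=1,\dots,M'$.
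Take wires $s_{i,c}$ of length $M'$ for $i\le q$ and $c\in\ZZ/3$.
Add the clauses
\begin{enumerate}
\item[(a)] $|t_{j,i}-r|\ge1$ or $s_{i,\,r\bmod3}\ge\nu(j,i,r)$, for each triple $(j,i,r)$;
\item[(b)] $s_{i,0}=0$ or $s_{i,1}=0$ or $s_{i,2}=0$, for each $i$;
\item[(c)] $\dist(t_j,B_j)\ge1$, for each $j$.
\end{enumerate}
Each of these is a disjunction of literals, once inequalities that are impossible in $[0,M]$ are dropped.

List the variables in blocks $1,\dots,M'$.
Block $\nu=\nu(j,i,r)$ consists of the $\nu$-th variables of all $3q$ wires $s$, in lexicographic order, followed by the $r$-th variable of $t_{j,i}$ if $r\ge1$.
A variable lies in the spans of at most two clauses of its own wire and of at most one clause of any other wire.
The wires $t_{j,i}$ occupy disjoint ranges, so this accounts for at most $3q+2$ spans.
The variable also lies in at most two spans of kind (a), since such a clause involves only blocks $\nu$ and $\nu+1$.
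It lies in at most one span of each of the kinds (b) and (c).
Coloring the spans greedily from left to right shows that the width is at most $3q+6=6d+12$.

\emph{The solution space.}
Let $O_i(t)$ be the set of integers $r$ with $|t_{j,i}-r|<1$ for some $j$.
Forgetting the wires $s$ maps $\operatorname{Sol}(\Phi)$ onto the set $Y$ of those $t$ that satisfy (c) and for which each $O_i(t)$ misses a residue class modulo $3$.
Each fiber is star-shaped about the point at which every $s_{i,c}$ takes the least value allowed by (a).

Let $Y_0\subset Y$ be the closed subset on which all the $t_j$ lie in a common cell.
Equivalently, each $O_i(t)$ is an interval of at most two integers.
A small perturbation of $t$ can only enlarge $O_i(t)$ by adjacent integers, and an interval that misses a residue class has at most two elements.
So $Y_0$ is also open in $Y$.
By (T1), it remains to prove that $Y_0\simeq K'$.

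For a cell $\gamma$, put
$$
Y_\gamma=\prod_{j=1}^J\{t_j\in\gamma\mid\dist(t_j,B_j)\ge1\}.
$$
These sets cover $Y_0$, and $Y_\gamma\cap Y_{\gamma'}=Y_{\gamma\cap\gamma'}$.
The $j$-th factor is empty if $\gamma\subset B_j$.
Otherwise it is either $\gamma$ or a nonempty union of facets of $\gamma$, no two of them opposite, and so it is contractible.
Thus $Y_\gamma$ is contractible if $\gamma$ meets $K'$, and is empty otherwise.

A nonempty set $\gamma\cap K'$ is also contractible.
Indeed, every dilated cell of $K'$ that meets $\gamma$ contains the vertex of $\gamma$ whose coordinates are even in all the directions spanned by $\gamma$.
The covers $\{Y_\gamma\}$ of $Y_0$ and $\{\gamma\cap K'\}$ of $K'$ have the same nerve, and (T2) completes the proof.
\end{proof}

\subsection{The main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
In case (i), take the formula of Proposition~\ref{prop:formula}(ii) and $w=6d+12$, so that $2w+4=12d+28$.
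In case (ii), take the formula of Proposition~\ref{prop:formula}(i) and $w=3$, so that $2w+4=10$.
Proposition~\ref{prop:encode} gives a diagram $\Gamma$ for $\PP$ such that $C_\Gamma$ has a connected component homotopy equivalent to $K$.
By Propositions~\ref{prop:clopen} and~\ref{prop:topology}, the corresponding component $\sH$ of $\sT$ is a connected component of $\Hilb_p(\PP)$, and $\iota$ and $\rho$ provide the required maps.
Every finitely presented group is the fundamental group of a finite connected complex of dimension at most two, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The hypothesis allows us to write $\PP=X_1\times X_2$ with $\dim X_i\ge2$.
Take $\sL_i=\OO(1,\dots,1)$.
By Proposition~\ref{prop:stair}, the corners of a Young diagram $\Delta\subset\ZZ_{\ge0}^2$ with $d$ boxes determine a connected component that is a product of projective spaces.
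Distinct Young diagrams give distinct components, since $V(J)$ determines the degrees of the generators of $J$.

To compute the Hilbert polynomial, choose the $f_a$ and $g_a$ to be powers of fixed elements $f\in A_1$ and $g\in B_1$.
Then $R/J$ is filtered by the modules $(R/(f,g))(-i,-j)$ with $(i,j)\in\Delta$.
So $\deg V(J)=d\cdot\deg V(f,g)$, and the Hilbert polynomial of $V(J)$ depends only on the moments
$$
\sum_{(i,j)\in\Delta}i^aj^b,\qquad a+b\le\dim\PP-2.
$$
These are integers between $0$ and $d^{\dim\PP-1}$, so only $d^{O(1)}$ polynomials occur.
By the Hardy--Ramanujan formula there are $\exp\bigl((\pi\sqrt{2/3}-o(1))\sqrt d\bigr)$ Young diagrams with $d$ boxes.
The pigeonhole principle gives $p_d$.
\end{proof}

\begin{remark}
In general the retraction in Theorem~\ref{thm:A} cannot be a homotopy equivalence, because a projective scheme of positive dimension has nonzero second rational cohomology.
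We have not optimized the dimensions, and we do not know whether the dependence on $d$ in case (i) is necessary.
\end{remark}

\begin{corollary}\label{cor:undecidable}
No algorithm decides, for a subscheme of $\PP^{52}\times\PP^{52}$ given by monomial equations, whether its connected component in the Hilbert scheme is simply connected.
\end{corollary}

\begin{proof}
The constructions above produce $K$, $\Phi$ and $\Gamma$ effectively from a finite group presentation.
Put all the $t_j$ at one vertex of $K'$, give the wires $s$ their least allowed values, and use one true literal in each clause.
The proof of Proposition~\ref{prop:encode} lifts this choice to a vertex of the component of $C_\Gamma$ that is homotopy equivalent to $K$.
At a vertex, \eqref{eq:explicit} defines a monomial ideal.
An algorithm would therefore decide whether a finitely presented group is trivial, contrary to the Adian--Rabin theorem \cite{Rabin}.
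\end{proof}

\begin{corollary}\label{cor:HS}
Among the Haiman--Sturmfels Hilbert schemes of standard multigraded polynomial rings over $\CC$:
\begin{enumerate}
\item[(i)] the number of connected components is unbounded for a bigraded ring in $6$ variables;
\item[(ii)] every finitely presented group is the fundamental group of a connected component for a bigraded ring in $106$ variables;
\item[(iii)] every finite connected simplicial complex is a homotopy retract of a connected component for a trigraded ring in $25$ variables.
\end{enumerate}
\end{corollary}

\begin{proof}
As in \cite{CidRuiz}, the proof of \cite[Theorem 6.2]{MS} identifies $\Hilb_p(\PP)$ with a Haiman--Sturmfels scheme of the coordinate ring of $\PP$.
Now apply Theorems~\ref{thm:A} and~\ref{thm:B}.
\end{proof}

\begin{thebibliography}{GVT15}

\bibitem[BB73]{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

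\bibitem[Bj\"o95]{Bjorner} A.~Bj\"orner, \emph{Topological methods}, Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem[CR26]{CidRuiz} Y.~Cid-Ruiz, \emph{Disconnected multigraded Hilbert schemes on $\PP^2\times\PP^1$}, arXiv:2608.07704.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[Erm12]{Erman} D.~Erman, \emph{Murphy's law for Hilbert function strata in the Hilbert scheme of points}, arXiv:1205.0587.

\bibitem[Fuj95]{Fujiki} A.~Fujiki, \emph{The fixed point set of $\CC$ actions on a compact complex space}, Osaka J. Math. \textbf{32} (1995), 1013--1022.

\bibitem[Gro88]{Gross} D.~Gross, \emph{On the fundamental group of the fixed points of an unipotent action}, Manuscripta Math. \textbf{60} (1988), 487--496.

\bibitem[GVT15]{GVT} E.~Guardo and A.~Van Tuyl, \emph{Arithmetically Cohen--Macaulay sets of points in $\PP^1\times\PP^1$}, Springer, 2015.

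\bibitem[HS04]{HS} M.~Haiman and B.~Sturmfels, \emph{Multigraded Hilbert schemes}, J. Algebraic Geom. \textbf{13} (2004), 725--769.

\bibitem[Har66]{Hartshorne} R.~Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ. Math. IH\'ES \textbf{29} (1966), 5--48.

\bibitem[Hor69]{Horrocks} G.~Horrocks, \emph{Fixed point schemes of additive group actions}, Topology \textbf{8} (1969), 233--242.

\bibitem[HL10]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Jeo26]{Jeon} M.~Jeon, \emph{Disconnectedness of the Hilbert schemes of $E_6/P_6$}, arXiv:2609.06541.

\bibitem[MS05]{MS} D.~Maclagan and G.~G.~Smith, \emph{Uniform bounds on multigraded regularity}, J. Algebraic Geom. \textbf{14} (2005), 137--164.

\bibitem[Rab58]{Rabin} M.~O.~Rabin, \emph{Recursive unsolvability of group theoretic problems}, Ann. of Math. \textbf{67} (1958), 172--194.

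\bibitem[Ram26]{Ramkumar} R.~Ramkumar, \emph{Quot schemes on projective space}, arXiv:2611.34844.

\bibitem[San05]{Santos} F.~Santos, \emph{Non-connected toric Hilbert schemes}, Math. Ann. \textbf{332} (2005), 645--665.

\bibitem[SW23]{SW} P.~Schnider and S.~Weber, \emph{A topological version of Schaefer's dichotomy theorem}, arXiv:2307.03446.

\bibitem[Seo19]{Seong} S.-H.~Seong, \emph{Connected components in the Hilbert scheme of hypersurfaces in Grassmannians}, arXiv:1907.06569.

\bibitem[Sma57]{Smale} S.~Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. \textbf{8} (1957), 604--610.

\bibitem[Vak06]{Vakil} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\bibitem[Wro18]{Wrochna} M.~Wrochna, \emph{Reconfiguration in bounded bandwidth and tree-depth}, J. Comput. System Sci. \textbf{93} (2018), 1--10.

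\end{thebibliography}

\end{document}
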